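\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\cK}{{\cal K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\nm}[1]{\Vert #1\Vert}

\title{Exact upper functions in bounded forecasting games\\ with an arbitrary norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which bounds Skeptic can force on the sum $s_N$ of Reality's moves in a bounded forecasting game, in terms of the sum $A_N$ of their squared norms. Kumon, Takemura and Takeuchi obtained $\nm{s_N}=O(\sqrt{A_N\log A_N})$ in Euclidean space. We show that for every norm on $\R^d$, and also in Hilbert space and in $L^p$ with $2\le p<\infty$, the bound $\sqrt{A_N}\,\psi(A_N)$ can be forced if and only if $\psi$ passes the one-dimensional Kolmogorov--Erd\H{o}s test. We then characterize the Banach spaces in which this test is valid. It can fail for a norm arbitrarily close to a Hilbert norm. Without martingale type 2 no bound can be forced. With martingale type 2 we find the exact second-order constant in the law of the iterated logarithm, and we give a necessary and sufficient integral test whose kernel depends on the space.
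\end{abstract}

\section{Introduction}
\label{sec:intro}

In the game-theoretic probability of Shafer and Vovk \cite{SV}, a limit theorem is proved by a betting strategy that becomes infinitely rich wherever the theorem fails. Kumon, Takemura and Takeuchi \cite{KTT} studied the game in which Reality chooses bounded vectors $x_n\in\R^d$. Write
\[
s_N=x_1+\dots+x_N,\qquad A_N=\nm{x_1}^2+\dots+\nm{x_N}^2 .
\]
For the Euclidean norm $A_N$ is the trace of their quadratic variation matrix. Their main result (Theorem 2.1 of \cite{KTT}) is that a sequential optimizing strategy weakly forces
\begin{equation}
\label{eq:KTT}
\limsup_N\frac{\nm{s_N}}{\sqrt{\max(1,A_N\log A_N)}}<\infty,
\end{equation}
whatever the growth of $A_N$ may be.

In dimension one the exact result is known. De la Pe\~na, Klass and Lai \cite{dKL} proved a self-normalized law of the iterated logarithm (LIL), and Sasai, Miyabe and Takemura \cite{SMT} proved the Kolmogorov--Erd\H{o}s integral test by a game-theoretic argument. For vectors, the basic exponential inequalities are due to Kallenberg and Sztencel \cite{KS} and Pinelis \cite{Pin}. Martinez-Taboada and Ramdas \cite[Corollary 2]{MR} proved an upper LIL with empirical variance in $(2,D)$-smooth spaces, with the constant $D$. Upper LILs with matrix normalization are given in \cite{WWR,Janz}. Another approach uses online learning to bound $\nm{s_N}$ by a scalar martingale plus a regret of order $\sqrt{A_N}$ \cite{RS,CO,JO}. In 2-smooth spaces, this reduction and the scalar theory give $\nm{s_N}\le\sqrt{2A_N\log\log A_N}+O(\sqrt{A_N})$, so we do not regard the leading constant as new. The integral test, however, is sensitive to terms of order $\sqrt{A_N/\log\log A_N}$, which are smaller than this remainder.

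In this paper we find all upper functions, for every norm. In finite dimensions neither the dimension nor the norm affects the answer. For example, Skeptic can force
\[
\nm{s_N}^2<A_N(2\log\log A_N+a\log\log\log A_N)\quad\text{for all large }N
\]
on the paths with $A_N\to\infty$ exactly when $a>3$. In infinite dimensions the remainder $O(\sqrt{A_N})$ cannot always be removed. We compute its best constant, and we identify the spaces in which the classical test remains valid. All of these results have measure-theoretic versions for martingales with bounded differences.

Section \ref{sec:main} describes the game and states the results. Section \ref{sec:skeptic} constructs Skeptic's strategies and Section \ref{sec:reality} constructs Reality's. Section \ref{sec:general} proves the general integral test, using a lemma given in the Appendix. Section \ref{sec:discussion} contains some remarks.

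\section{The bounded forecasting game and its upper functions}
\label{sec:main}

Let $X\ne\{0\}$ be a real Banach space with dual $X^*$.

\medskip\noindent
\textsc{Bounded Forecasting Game in $X$}\\
\textbf{Protocol:}\\
\hspace*{1em}$\cK_0:=1$.\\
\hspace*{1em}FOR $n=1,2,\dots$:\\
\hspace*{2.5em}Skeptic announces $M_n\in X^*$.\\
\hspace*{2.5em}Reality announces $x_n\in X$ with $\nm{x_n}\le1$.\\
\hspace*{2.5em}$\cK_n:=\cK_{n-1}+M_n(x_n)$.\\
\hspace*{1em}END FOR

\medskip
A strategy of Skeptic is \emph{prudent} if his capital is non-negative on all paths. He can \emph{weakly force} an event $E$ if some prudent strategy has $\limsup_N\cK_N=\infty$ on every path outside $E$. We use two standard facts.

First, prudence gives $\nm{M_n}\le\cK_{n-1}\le2^{n-1}\cK_0$. Hence countably many prudent accounts with summable initial capitals can be run together, and a countable intersection of weakly forced events is weakly forced.

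Second, let $\varepsilon_1,\varepsilon_2,\dots$ be independent fair signs. A \emph{coin-tossing strategy} of Reality is $x_n=\varepsilon_ny_n$, where $y_n$ is a function of the earlier signs and $\nm{y_n}\le1$. Against such a strategy the capital of a prudent Skeptic is a non-negative martingale. So every event that he can weakly force has probability one.

Throughout, $\psi$ is a positive non-decreasing function on $[1,\infty)$. Define
\begin{gather*}
E_\psi:\quad A_N\to\infty\ \Rightarrow\ \nm{s_N}<\sqrt{A_N}\,\psi(A_N)\ \text{ for all large }N,\\
I(\psi)=\int_1^\infty\psi(t)e^{-\psi(t)^2/2}\,\frac{dt}t .
\end{gather*}
By the theorem of Erd\H{o}s and Feller \cite{Erd,Fel}, if $I(\psi)=\infty$ then almost surely $\varepsilon_1+\dots+\varepsilon_n\ge\sqrt n\,\psi(n)$ infinitely often. Reality can play $x_n=\varepsilon_nv$ for a unit vector $v$. Hence in every space
\begin{equation}
\label{eq:necessary}
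I(\psi)=\infty\ \Rightarrow\ \text{Skeptic cannot weakly force }E_\psi .
\end{equation}
Our first theorem is the exact form of (\ref{eq:KTT}).

\begin{theorem}
\label{thm:test}
Let $X$ be $\R^d$ with an arbitrary norm, a Hilbert space, or an $L^p$ space with $2\le p<\infty$. Skeptic can weakly force $E_\psi$ if and only if $I(\psi)<\infty$. He can also weakly force
\begin{equation}
\label{eq:zero}
\sup_NA_N<\infty\ \Rightarrow\ s_N\text{ converges}.
\end{equation}
\end{theorem}

For general $X$ we need some constants. A \emph{dyadic martingale} is a finite sequence $W_n=\sum_{i\le n}\varepsilon_iy_i$, where the step $y_i\in X$ is a function of $\varepsilon_1,\dots,\varepsilon_{i-1}$. Put $[W]_n=\sum_{i\le n}\nm{y_i}^2$, and write $W$ and $[W]$ for the terminal values. Let $T\in[1,\infty]$ be the least constant with $\E\nm W^2\le T^2\E[W]$ for all dyadic martingales. Finiteness of $T$ is the property called martingale type 2 \cite{Pis}. For $\eta\ge0$ define
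\[
\Lambda(\eta)=\sup_W\E\exp\Big(\nm W-\frac{1+\eta}2[W]\Big),\qquad
c_X=\limsup_{\eta\downarrow0}\sqrt{2\eta\log\Lambda(\eta)},
\]
where the supremum is over all dyadic martingales.

\begin{theorem}
\label{thm:banach}
Let $X$ be any Banach space.
\begin{enumerate}
\item[(a)] If $T=\infty$, there is no $\psi$ for which Skeptic can weakly force $E_\psi$.
\item[(b)] If $T<\infty$, then $0\le c_X\le T$ and Skeptic can weakly force (\ref{eq:zero}). He can weakly force
\begin{equation}
\label{eq:second}
A_N\to\infty\ \Rightarrow\ \limsup_N\Big(\frac{\nm{s_N}}{\sqrt{A_N}}-\sqrt{2\log\log A_N}\Big)\le c
\end{equation}
if and only if $c\ge c_X$.
\item[(c)] Skeptic can weakly force $E_\psi$ for all $\psi$ with $I(\psi)<\infty$ if and only if $\Lambda(0)<\infty$.
\end{enumerate}
\end{theorem}

The next example shows that $c_X$ can be positive, and that the bound $c_X\le T$ is sharp up to the additive constant one. It also shows that the validity of the classical test is not an isomorphic property.

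\begin{proposition}
\label{prop:example}
For each $\beta>0$ there is a norm on $\ell^2$ whose ratio to the usual norm lies between $(1+\beta^2)^{-1/2}$ and $(1+\beta^2)^{1/2}$, and for which $\beta^2\le c_X\le T\le1+\beta^2$.
\end{proposition}

Where the classical test fails, there is still an exact test. For $R\ge2$ let
\[
p_\delta(R)=\sup_W\PP\Big(\nm{W_n}\ge R\sqrt{1+[W]_n}\ \text{ for some }n\Big),\qquad p(R)=\inf_{\delta>0}p_\delta(R),
\]
where $W$ ranges over the dyadic martingales with steps of norm at most $\delta$ and $[W]\le\lceil R\rceil^8$. Put $q(R)=p(R)/\log R$ for $R\ge2$ and $q(R)=1$ for $R<2$. The function $q$ is piecewise monotone and depends only on $X$.

\begin{theorem}
\label{thm:general}
Let $T<\infty$. Skeptic can weakly force $E_\psi$ if and only if
\[
J(\psi)=\int_1^\infty q(\psi(t))\,\frac{dt}t<\infty .
\]
\end{theorem}

All strategies constructed below have payoffs that are Borel functions of the path. If $X$ is separable and $(x_n)$ is a martingale difference sequence, their capital processes are non-negative martingales, and so are almost surely bounded. As in Chapter 8 of \cite{SV}, this gives the following.

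\begin{proposition}
Let $X$ be separable and let $(x_n)$ be martingale differences with $\nm{x_n}\le1$. Every event that Skeptic can weakly force according to Theorems \ref{thm:test}--\ref{thm:general} has probability one.
\end{proposition}

Conversely, each impossibility statement will be proved by a coin-tossing strategy, so it holds for measure-theoretic martingales too.

\section{Skeptic's strategies and the proof of the first theorem}
\label{sec:skeptic}

\subsection{Potentials}

We follow Burkholder's method of extremal functions (see \cite{FRS} for its use in online learning). In Hilbert space the function $2\cosh\nm s$ of Pinelis \cite{Pin} would serve our purpose.

For a function $H$ on $X$, its \emph{line sections} are the functions $t\mapsto H(s+tv)$ with $s\in X$ and $\nm v=1$. Call $H$ an \emph{$\eta$-potential} if it is convex and continuous, $H(s)\ge e^{\nm s}$, and every line section $w$ satisfies $w''\le(1+\eta)w$ in the sense of distributions. In particular $e^U$ is an $\eta$-potential if $U$ is convex and $1$-Lipschitz, $U(s)\ge\nm s$, and its line sections $u$ satisfy
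\begin{equation}
\label{eq:U}
u''+(u')^2\le1+\eta .
\end{equation}

\begin{lemma}
\label{lem:line}
Let $H$ be an $\eta$-potential and $\kappa=\sqrt{1+\eta}$. Then $H$ has a G\^ateaux derivative $H'$, and $g_s=H'(s)/H(s)$ satisfies $\nm{g_s}\le\kappa$ and
\begin{equation}
\label{eq:line}
H(s+y)\le H(s)\Big(\cosh h+g_s(y)\frac{\sinh h}h\Big),\qquad h=\kappa\nm y>0 .
\end{equation}
\end{lemma}

\begin{proof}
Each line section satisfies $0\le w''\le\kappa^2w$, so it is continuously differentiable. A continuous convex function with differentiable line sections is G\^ateaux differentiable. For $t>0$,
\[
w(t)=w(0)\cosh\kappa t+w'(0)\frac{\sinh\kappa t}\kappa+\int_0^t\frac{\sinh\kappa(t-r)}\kappa\,(w''-\kappa^2w)(r)\,dr .
\]
The integral is non-positive, which gives (\ref{eq:line}). Since $w>0$, letting $t\to\infty$ gives $g_s(v)\ge-\kappa$ for every unit vector $v$.
\end{proof}

\begin{lemma}
\label{lem:bellman}
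Every $\eta$-potential has $H(0)\ge\Lambda(\eta)$. If $\Lambda(\eta)<\infty$, equality holds for some $\eta$-potential. For any $\delta>0$, the value of $\Lambda(\eta)$ is unchanged if all steps are required to have norm at most $\delta$.
\end{lemma}

\begin{proof}
Averaging (\ref{eq:line}) over $\pm y$ gives
\begin{equation}
\label{eq:mid}
\tfrac12\big(H(s+y)+H(s-y)\big)\le e^{(1+\eta)\nm y^2/2}H(s).
\end{equation}
Thus $H(W_n)e^{-(1+\eta)[W]_n/2}$ is a supermartingale, and $\Lambda(\eta)\le H(0)$.

Now let $H(s)$ be the supremum of $\E\exp(\nm{s+W}-(1+\eta)[W]/2)$ over dyadic martingales with steps of norm at most $\delta$. Suppose that $H(0)<\infty$. Then $H$ is convex, $H(s)\ge e^{\nm s}$, and $\log H$ is $1$-Lipschitz. Prefixing a step $\pm y$ shows that (\ref{eq:mid}) holds for $\nm y\le\delta$. Subtract $H(s)$, divide by $\nm y^2$ and let $y\to0$ along a line. This gives $w''\le(1+\eta)w$. Hence $H$ is an $\eta$-potential, and $\Lambda(\eta)\le H(0)\le\Lambda(\eta)$.
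\end{proof}

\subsection{Bounding $\Lambda$ from above}

In part (a) of the next lemma we smooth the norm with noise of density proportional to $e^{-\nm z}$. This noise comes from Hardt and Talwar \cite{HT}. Its stability has been used to prove small-loss regret bounds for perturbed leaders \cite{KV,AJLMT}, and for general convex bodies by Mayo \cite[Appendix F.2]{Mayo}. What we need is the exact inequality (\ref{eq:U}) with $\eta=0$.

\begin{lemma}
\label{lem:bounds}
\begin{enumerate}
\item[(a)] For every norm on $\R^d$, $\Lambda(0)\le e^d$.
\item[(b)] In $L^p$ with $2\le p<\infty$, $\Lambda(0)\le e^{p-1}$. In a Hilbert space $\Lambda(0)\le e$.
\item[(c)] If $T<\infty$ and $\eta>0$, then $\Lambda(\eta)\le e^{T^2/(2\eta)}$. Hence $c_X\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we verify (\ref{eq:U}) and apply Lemma \ref{lem:bellman}.

(a) Let $Z$ have density $\rho(z)$ proportional to $e^{-\nm z}$, and put $U(s)=\E\nm{s+Z}$. This function is convex and $1$-Lipschitz, and $U(s)\ge\nm s$ by Jensen's inequality. Also $U(0)=d$, because $\nm Z$ has density proportional to $r^{d-1}e^{-r}$.

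Let $u(t)=U(s+tv)$. Let $\xi(z)\in[-1,1]$ be the derivative of the norm at $s+z$ in the direction $v$, which exists for almost every $z$. Then $u'(t)=\int\xi(z)\rho(z-tv)\,dz$. Put $\mu=u'(0)=\E\xi(Z)$. The triangle inequality gives $|\rho(z-tv)-\rho(z)|\le(e^{|t|}-1)\rho(z)$. Also $|\xi-\mu|\le1-\mu\xi$ for $\xi,\mu\in[-1,1]$. Therefore
\[
|u'(t)-u'(0)|=\Big|\int(\xi(z)-\mu)\big(\rho(z-tv)-\rho(z)\big)\,dz\Big|\le(e^{|t|}-1)(1-\mu^2).
\]
Since $s$ is arbitrary, $u'$ is Lipschitz and $u''\le1-(u')^2$.

(b) Put $U(s)=(\nm s^2+(p-1)^2)^{1/2}$, $u(t)=U(s+tv)$ and $r(t)=\nm{s+tv}$. Note that $|u'|\le|r'|$. If the line avoids the origin, differentiation and H\"older's inequality give
\[
uu''+(u')^2=(r^2/2)''=(p-1)r^{2-p}\!\int|s+tv|^{p-2}v^2-(p-2)(r')^2\le p-1-(p-2)(u')^2 .
\]
If the line meets the origin, then $(r^2/2)''=1$ and the same bound holds. Thus $uu''\le(p-1)(1-(u')^2)$, and $u\ge p-1$ gives (\ref{eq:U}) with $\eta=0$. In a Hilbert space $(r^2/2)''=1$ always, and we take $p=2$.

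(c) Put $U(s)=\sup_W\E(\nm{s+W}-\eta[W]/2)$. This function is convex and $1$-Lipschitz, $U(s)\ge\nm s$, and
\[
U(0)\le\sup_{a\ge0}(T\sqrt a-\eta a/2)=T^2/(2\eta).
\]
Prefixing a step gives $\frac12(U(s+y)+U(s-y))\le U(s)+\eta\nm y^2/2$. Hence $u''\le\eta$, and (\ref{eq:U}) follows from $|u'|\le1$.
\end{proof}

\subsection{Bounding the capital from below}

\begin{lemma}
\label{lem:capital}
Let $0\le\eta\le1$, $\Lambda(\eta)<\infty$ and $0<\lambda\le1/4$. There is a prudent strategy such that on every path and for every $N$
\[
\log\cK_N\ge\lambda\nm{s_N}-\frac{1+\eta}2\lambda^2A_N-2\lambda^3A_N-\log\Lambda(\eta).
\]
\end{lemma}

\begin{proof}
Take an $\eta$-potential with $H(0)=\Lambda(\eta)$, and bet $M_n=\cK_{n-1}\lambda g_{\lambda s_{n-1}}$. Put $z=\lambda g_{\lambda s_{n-1}}(x_n)$ and $h=\kappa\lambda\nm{x_n}$. Then $|z|\le h<1/2$ and $\cK_n=\cK_{n-1}(1+z)$, so the strategy is prudent. Assume $x_n\ne0$. Since $\cosh h\ge h^{-1}\sinh h$, the ratio $(\cosh h+zh^{-1}\sinh h)/(1+z)$ is largest at $z=-h$. By (\ref{eq:line}),
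\[
\frac{H(\lambda s_n)}{H(\lambda s_{n-1})}\le(1+z)\frac{e^{-h}}{1-h}\le(1+z)\exp\Big(\frac{h^2}2+\frac{2h^3}3\Big).
\]
Here $2h^3/3\le2\lambda^3\nm{x_n}^2$. Multiply over $n\le N$ and use $H(\lambda s_N)\ge e^{\lambda\nm{s_N}}$.
\end{proof}

We now mix these strategies over $\lambda$, with the weights used in dimension one in \cite[Section 3]{SMT}. Let $\psi_0(t)=2\sqrt{\log\log\max(t,3)}$, so that $I(\psi_0)<\infty$.

\begin{lemma}
\label{lem:mix}
Let $c\ge0$, and suppose that $\log\Lambda(c/r)-cr/2$ is bounded above for large $r$. If $I(\psi)<\infty$, then Skeptic can weakly force $E_{\psi+c}$.
\end{lemma}

\begin{proof}
Replacing $\psi$ by $\min(\psi,\psi_0)$, we may assume $\psi\le\psi_0$. Write $\psi_k=\psi(k)$. Finiteness of $I(\psi)$ implies $\psi_k\to\infty$. Since $xe^{-x^2/2}$ decreases for $x\ge1$, it also implies that $\sum_k\psi_ke^{-\psi_k^2/2}/k$ converges and that $\psi_ke^{-\psi_k^2/2}\log k$ is bounded. In particular $\psi_k^2\ge\log\log k$ for large $k$.

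Choose $a_k\uparrow\infty$ such that the weights $w_k=a_k\psi_ke^{-\psi_k^2/2}/k$ have sum at most one. For each large $k$, invest $w_k$ in the strategy of Lemma \ref{lem:capital} with
\[
\lambda=\psi_k/\sqrt k,\qquad\eta=c/\psi_k .
\]
Denote its capital per unit invested by $\cK^{(k)}$.

Suppose that $A=A_N$ is large and $\nm{s_N}\ge(\psi(A)+c)\sqrt A$. Consider the integers $k$ with $A-A/\psi(A)\le k\le A$. There are at least $A/(2\psi(A))$ of them. Each satisfies $\psi(A)/3\le\psi_k\le\psi(A)$, and $\rho=\sqrt{A/k}$ satisfies $0\le\rho-1\le2/\psi(A)$. Also $\lambda^3A\le1$. With constants independent of $N$ and $k$,
\begin{align*}
\log\cK_N^{(k)}&\ge\psi_k(\psi_k+c)\Big(\rho-\frac{\rho^2}2\Big)-\frac{c\psi_k}2-O(1)\\
&=\frac{\psi_k^2}2-\frac{\psi_k(\psi_k+c)(\rho-1)^2}2-O(1)\ \ge\ \frac{\psi_k^2}2-O(1).
\end{align*}
Summing $w_k\cK_N^{(k)}$ over these $k$, we find that the total capital is at least a positive constant times $a_{\lfloor A/2\rfloor}$. So it is unbounded on every path outside $E_{\psi+c}$.
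\end{proof}

With $c=0$, Lemma \ref{lem:mix} proves the ``if'' part of Theorem \ref{thm:banach}(c). Together with Lemma \ref{lem:bounds}(a),(b) and (\ref{eq:necessary}), it proves the integral test of Theorem \ref{thm:test}.

If $T<\infty$, the hypothesis of Lemma \ref{lem:mix} holds for every $c>c_X$. Take $\psi(t)^2=2\log\log t+4\log\log\log t$ for large $t$. Then $I(\psi)<\infty$ and $\psi(t)-\sqrt{2\log\log t}\to0$. Intersecting the events $E_{\psi+c_X+1/m}$, $m\ge1$, shows that Skeptic can weakly force (\ref{eq:second}) with $c=c_X$.

\subsection{The case of zero growth}

We prove (\ref{eq:zero}) for $T<\infty$, which covers the spaces of Theorem \ref{thm:test} \cite{Pis,Pin}. For game-theoretic results on the convergence of scalar series see \cite{MT}.

Fix $\epsilon>0$, and take $U$ from the proof of Lemma \ref{lem:bounds}(c) with $\eta=T^2/\epsilon$. Then $U(0)\le\epsilon/2$, $\nm{U'}\le1$ and
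\[
U(s+y)\le U(s)+U'(s)(y)+\eta\nm y^2/2 .
\]
Let $m_0=0$, and let $m_{j+1}$ be the first $n>m_j$ with $\nm{s_n-s_{m_j}}\ge\epsilon$. For $m_j<n\le m_{j+1}$ bet $M_n=\frac12\cK_{n-1}U'(s_{n-1}-s_{m_j})$, and put $z_n=U'(s_{n-1}-s_{m_j})(x_n)$. Then $|z_n|\le\nm{x_n}$ and $\sum_{n\le m_j}z_n\ge j\epsilon/2-\eta A_{m_j}/2$. Since $\log(1+z/2)\ge z/2-z^2/4$ for $|z|\le1$,
\[
\log\cK_{m_j}\ge j\epsilon/4-(\eta+1)A_{m_j}/4 .
\]
If $s_N$ is not a Cauchy sequence, then for some $\epsilon=1/m$ all the $m_j$ are finite. Mixing over $m$ proves (\ref{eq:zero}) and completes the proof of Theorem \ref{thm:test}.

\section{Reality's strategies and the proof of the second theorem}
\label{sec:reality}

\subsection{Spaces without martingale type 2}

Write $W^*=\max_n\nm{W_n}$. Suppose that for some $K$ we have $\PP(W^*>K)\le1/8$ whenever $[W]\le1$. We show that $T<\infty$ by the distribution function argument of Burkholder \cite{Bur}.

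Let $W$ be any dyadic martingale, $t>0$ and $\delta=1/(K+1)$. Let $\nu$ be the first $n$ with $\nm{W_n}>t$. Let $W'$ consist of those steps of $W$ with $i>\nu$ and $[W]_i\le\delta^2t^2$. If $W^*>2t$ and $[W]\le\delta^2t^2$, then $\nm{W_\nu}\le t+\delta t$, and hence $(W')^*>K\delta t$. Conditioning on the first $\nu$ signs gives
\[
\PP(W^*>2t)\le\tfrac18\PP(W^*>t)+\PP([W]>\delta^2t^2).
\]
Integration against $2t\,dt$ yields $\E(W^*)^2\le8(K+1)^2\E[W]$.

So if $T=\infty$, then for every $K$ there is a $W$ with $[W]\le1$ and $\PP(W^*>K)>1/8$. Reality alternates between a step $\pm v$ of norm one and such a martingale. If the current state is $(s,A)$, she takes $K=\nm s+\sqrt{A+1}\,\psi(A+1)$. Each of these martingales crosses the boundary of $E_\psi$ with conditional probability at least $1/8$. By the conditional Borel--Cantelli lemma, $E_\psi$ fails almost surely. This proves Theorem \ref{thm:banach}(a). From now on we assume $T<\infty$.

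\subsection{Repeated trials}

Let $R>0$, $p>0$ and $b\ge2$. Call $(R,p,b)$ \emph{attainable} if for every $\delta>0$ there is a dyadic martingale with steps of norm at most $\delta$ such that
\[
\E[W]\le b,\qquad\PP\Big(\nm{W_n}\ge R\sqrt{1+[W]_n}\ \text{ for some }n\Big)\ge p .
\]

\begin{lemma}
\label{lem:trials}
There is a constant $C_*$, depending only on $T$, with the following property. Let $(R_i,p_i,b_i)$, $i\ge1$, be attainable, with $R_i\to\infty$ and $\sum_ip_i=\infty$. Then Reality has a coin-tossing strategy under which, almost surely, $A_N\to\infty$ and for infinitely many $i$ there is a round $N=N_i\to\infty$ with
\[
\nm{s_N}\ge R_i\sqrt{A_N},\qquad\log A_N\le C_*\sum_{k\le i}\log b_k .
\]
\end{lemma}

\begin{proof}
Reality first plays $\pm v$, $\nm v=1$, until the sum returns to zero. Each trial then starts with $s=0$ and some value $A=a\ge1$. In trial $i$ she plays $\sqrt a\,W$, where $W$ is given by the $i$-th triple with $\delta=a^{-1/2}$. With conditional probability at least $p_i$ this produces a round with $\nm{s_N}\ge R_i\sqrt{A_N}$. If the end point $z=\sqrt a\,W$ is not zero, she plays $\pm z/m$, with $m=\lceil\nm z\rceil$, until the sum is zero again.

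The time $\nu$ that a simple random walk needs to go from $m$ to $0$ satisfies $\PP(\nu>k)\le Cm/\sqrt k$. Hence $\E\nu^{1/4}\le C'\sqrt m$. Trial $i$ multiplies $A$ by $\rho_i=1+[W]+\nu\nm W^2/m^2$, where the last term is absent if $W=0$. Therefore
\[
\E(\rho_i^{1/4}\mid\text{past})\le1+b_i^{1/4}+C'(T^2b_i)^{1/4}\le b_i^{C_1},
\]
with $C_1$ depending only on $T$. By Markov's inequality, $\prod_{k\le i}\rho_k^{1/4}>\prod_{k\le i}b_k^{C_1+1}$ has probability at most $2^{-i}$. So the bound on $\log A_N$ holds throughout trial $i$ for all large $i$, with $C_*=4C_1+5$.

By the conditional Borel--Cantelli lemma infinitely many trials succeed. Then $s_N$ is unbounded. Since (\ref{eq:zero}) holds almost surely, $A_N\to\infty$.
\end{proof}

\subsection{The second-order constant}

\begin{lemma}
\label{lem:shift}
Let $0<c<c_X$. There are arbitrarily large $R$ for which the triple $(R,\,R^{-11}e^{-(R-c)^2/2},\,R^5)$ is attainable.
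\end{lemma}

\begin{proof}
There are arbitrarily small $\eta$ with $\Lambda(\eta)>e^{c^2/(2\eta)}$. Fix one, and let $\delta>0$. By Lemma \ref{lem:bellman} there is a $W$ with steps of norm at most $\delta$ such that $Z=\exp(\nm W-(1+\eta)[W]/2)$ has mean greater than $e^{c^2/(2\eta)}$. Put $B=4T^2/\eta^2$. By Lemma \ref{lem:bounds}(c),
\begin{align*}
\E(Z;\,[W]>B)&\le e^{-\eta B/4}\Lambda(\eta/2)\le1,\\
\E(Z;\,[W]\le B,\ \nm W>5B)&\le e^{-B}\,\E e^{2\nm W-4[W]}\le e^{-B}\Lambda(1)\le1 .
\end{align*}
Let $\rho=\nm W/\sqrt{1+[W]}$. On the remaining event $\rho^2\le25B^2$, and maximizing over $[W]$ for fixed $\rho$ gives $\log Z\le1+\rho^2/(2+2\eta)$. Split this event according to the integer part of $\rho^2$. If $\eta$ is small enough, there is an integer $0\le k\le25B^2$ with
\begin{equation}
\label{eq:level}
\PP(\rho^2\ge k,\ [W]\le B)\ge\eta^5\exp\Big(\frac{c^2}{2\eta}-\frac k{2(1+\eta)}\Big).
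\end{equation}
Stopping $W$ just before its quadratic variation exceeds $B$ does not decrease this probability. There are finitely many $k$, so one of them serves for all $\delta$.

Put $R=\sqrt k$. The left-hand side of (\ref{eq:level}) is at most one, so $R^2\ge c^2/(2\eta)$ for small $\eta$. Hence $R$ is large, $\eta^5\ge R^{-11}$ and $B\le R^5$. Finally, $R^2\le(1+\eta)(R-c)^2+(1+1/\eta)c^2$ shows that the exponent in (\ref{eq:level}) is at least $-(R-c)^2/2$.
\end{proof}

Choose an increasing sequence of such levels $R_j\ge j+c$, with corresponding probabilities $p_j$. Apply Lemma \ref{lem:trials}, repeating the $j$-th triple $\lceil1/p_j\rceil$ times. Almost surely, for infinitely many $j$ there is a round with
\[
\nm{s_N}\ge R_j\sqrt{A_N},\qquad\log A_N\le R_j^{13}e^{(R_j-c)^2/2}.
\]
At these rounds $\sqrt{2\log\log A_N}\le R_j-c+o(1)$. So the upper limit in (\ref{eq:second}) is almost surely at least $c$, and $c\in(0,c_X)$ was arbitrary. Negative constants in (\ref{eq:second}) are excluded by (\ref{eq:necessary}), since $I(\psi)=\infty$ when $\psi(t)=\sqrt{2\log\log t}$ for large $t$. This completes the proof of Theorem \ref{thm:banach}(b).

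\subsection{Failure of the classical test when $\Lambda(0)=\infty$}

Here $\Lambda(\eta)$ may diverge very slowly as $\eta\downarrow0$, so we cannot afford to lose a power of $R$ as we did above. Reality will first gain an advantage that is effective for a whole interval of betting rates. She then continues in one dimension, and abandons an unpromising trial early.

\begin{lemma}
\label{lem:advantage}
Suppose that $\Lambda(0)=\infty$. For every $K$ there is a $b\ge2$ such that, for all large $R$, the triple $(R,\,K(\log b)Re^{-R^2/2},\,b)$ is attainable.
\end{lemma}

\begin{proof}
\emph{Step 1: a problem with biased signs.} Put $U_0(s)=\nm s$ and
\begin{equation}
\label{eq:recursion}
U_{k+1}(s)=\sup_y\E\big(U_k(s+\zeta y)-\zeta\nm y\big),
\end{equation}
where $\nm y$ is rational and at most one, and $\zeta$ is a random sign with mean $\tanh\nm y$. The functions $U_k$ are finite, convex and $1$-Lipschitz. They increase with $k$ because $y=0$ is allowed.

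We claim that $U_k(0)\to\infty$. Otherwise $U=\lim U_k$ is finite, and its line sections satisfy
\[
\frac{u(t+h)+u(t-h)-2u(t)}2+\frac{u(t+h)-u(t-h)}2\tanh h\le h\tanh h
\]
for rational $h\in(0,1]$. Dividing by $h^2$ and letting $h\to0$ gives $u''/2+u'\le1$. The same holds for the reversed line, so $u''/2\le1-|u'|\le1-(u')^2$. Then $2U(s/2)$ satisfies (\ref{eq:U}) with $\eta=0$. By Lemma \ref{lem:bellman} this contradicts $\Lambda(0)=\infty$.

\emph{Step 2: the advantage.} Let $G$ be large, and fix $n$ with $U_n(0)\ge G+1$. Let $Y_t$ be a real Brownian motion with drift $\lambda$ under $\PP_\lambda$, and let $\QQ=2\int_{1/2}^1\PP_\lambda\,d\lambda$. We build an $X$-valued process $Z_t$ from $Y$, starting at $Z_0=0$ and $\theta_0=0$. For $i<n$, choose $y_i$ attaining the supremum that defines $U_{n-i}(Z_{\theta_i})$ to within $1/n$. Let $\theta_{i+1}$ be the first $t\ge\theta_i$ with $|Y_t-Y_{\theta_i}|=\nm{y_i}$. On $[\theta_i,\theta_{i+1}]$ put
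\[
Z_t=Z_{\theta_i}+(Y_t-Y_{\theta_i})\,y_i/\nm{y_i}
\]
(nothing happens if $y_i=0$). Only finitely many vectors $y_i$ occur. Put $\theta=\theta_n$ and $\Gamma=\nm{Z_\theta}-Y_\theta$.

Under $\PP_\lambda$ the sign of $Y_{\theta_{i+1}}-Y_{\theta_i}$ has conditional mean $\tanh(\lambda\nm{y_i})$. Since $U_k$ is $1$-Lipschitz, the expectation in (\ref{eq:recursion}) does not decrease when the mean of $\zeta$ is lowered. Summing over $i$, we get $\E_\lambda\Gamma\ge G$ for \emph{every} $\lambda\in[1/2,1]$, and hence $\E_\QQ\Gamma\ge G$. It follows that
\[
\QQ(\Gamma\ge r)\ge r^{-2}\quad\text{for some }r\ge G/2,
\]
since otherwise $\E_\QQ\Gamma\le G/2+2/G<G$. Fix this $r$. For $t\ge\theta$ put $Z_t=Z_\theta+(Y_t-Y_\theta)v$, where $v$ is a unit vector with $Z_\theta=\nm{Z_\theta}v$. Then
\begin{equation}
\label{eq:head}
\nm{Z_t}\ge Y_t+\Gamma,\qquad t\ge\theta .
\end{equation}

\emph{Step 3: the crossing probability.} For $R>r$ define
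\[
\sigma=\inf\{t:Y_t\le t/4-r\},\qquad\tau=\inf\{t:Y_t+r\ge R\sqrt{1+t}\},
\]
and let $S_R=\{\Gamma\ge r,\ \theta<\tau<\sigma\}$. This event is determined at time $\tau$. For $\lambda\ge1/2$ we have $\PP_\lambda(\sigma<\infty)=e^{-2(\lambda-1/4)r}\le e^{-r/2}$. As $G$ is large,
\[
\QQ(\Gamma\ge r,\ \sigma=\infty)\ge1/(2r^2).
\]
The density of $\QQ$ with respect to $\PP_0$ at time $\tau<\infty$ is
\[
L_\tau=2\int_{1/2}^1e^{\lambda Y_\tau-\lambda^2\tau/2}\,d\lambda\le2\sqrt{2\pi/\tau}\;e^{Y_\tau^2/(2\tau)} .
\]
Under $\PP_\lambda$ we have $Y_t/t\to\lambda$. So almost surely $\tau$ is finite, and as $R\to\infty$ we have $\tau\to\infty$ and $R/\sqrt\tau\to\lambda\le1$. From $Y_\tau=R\sqrt{1+\tau}-r$ we obtain
\[
\frac{Y_\tau^2}{2\tau}-\frac{R^2}2\ \longrightarrow\ \frac{\lambda^2}2-r\lambda\le\frac{1-r}2 .
\]
Apply Fatou's lemma to $\PP_0(S_R)=\E_\QQ(1/L_\tau;\,S_R)$. This gives
\[
\liminf_{R\to\infty}\frac{\PP_0(S_R)}{Re^{-R^2/2}}\ge\frac{e^{(r-1)/2}}{2\sqrt{2\pi}}\cdot\frac1{2r^2}>\frac{e^{r/2}}{20r^2}.
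\]
Put $p=e^{r/2}Re^{-R^2/2}/(20r^2)$. For each large $R$ there is therefore a $t_0$ with $\PP_0(S_R,\ \tau<t_0)>p$.

\emph{Step 4: discretization.} Let $m$ be a multiple of the denominators of all the $\nm{y_i}$. Repeat the construction with $Y$ replaced by a simple random walk with steps $\pm1/m$ at time intervals $1/m^2$. Stop at the first grid time with $Y_t\le t/4-r$ or $t\ge t_0$. Then $Z$ becomes a dyadic martingale $W$ with steps of norm at most $1/m$, whose quadratic variation equals the elapsed time. At the end $Y\ge[W]/4-r-2$. By optional stopping, $\E[W]\le b:=4r+8$.

By Donsker's theorem we can couple the walks so that they converge locally uniformly to a standard Brownian motion, almost surely. Almost surely, Brownian motion crosses each of the exit levels, and the curve defining $\tau$, immediately after hitting it. So the exit times of the walks converge, and their exit signs eventually agree with those of the limit. Moreover, on $S_R\cap\{\tau<t_0\}$ there is a $t\in(\theta,\min(\sigma,t_0))$ with $Y_t+r>R\sqrt{1+t}$. For large $m$ the same strict inequalities hold for the walk at a nearby grid time. By (\ref{eq:head}) and Fatou's lemma, $(R,p,b)$ is attainable.

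Finally, $e^{r/2}/(20r^2)\ge K\log(4r+8)$ if $G$ is large enough.
\end{proof}

Suppose that $\Lambda(0)=\infty$. By Lemma \ref{lem:advantage} there are attainable triples $(R_j,p_j,b_j)$ with $R_j\uparrow\infty$ and $p_j=j^2(\log b_j)R_je^{-R_j^2/2}$. Put
\[
L_0=0,\qquad L_j=C_*\sum_{k\le j}\lceil1/p_k\rceil\log b_k,\qquad\psi(t)=R_j\ \text{ for }L_{j-1}<\log t\le L_j,
\]
and $\psi(1)=R_1$. Then $I(\psi)\le2C_*\sum_jj^{-2}<\infty$. Apply Lemma \ref{lem:trials}, repeating the $j$-th triple $\lceil1/p_j\rceil$ times. Almost surely, for infinitely many $j$ there is a round with $\nm{s_N}\ge R_j\sqrt{A_N}$ and $\psi(A_N)\le R_j$. So Skeptic cannot weakly force $E_\psi$. Since the case $T=\infty$ is covered by part (a), the proof of Theorem \ref{thm:banach} is complete.

\subsection{An example close to Hilbert space}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$, and let $|\cdot|_2$ be the usual norm. Choose disjoint sets $F_n$ of positive integers with $|F_n|=n$, and define
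\[
\nm z=\max\Big\{\frac{|z|_2}{\sqrt{1+\beta^2}},\ \ |z_0|+\beta\sup_n\frac1{\sqrt n}\sum_{j\in F_n}|z_j|\Big\}.
\]
By the Cauchy--Schwarz inequality $\nm z\le\sqrt{1+\beta^2}\,|z|_2$. This gives the stated equivalence of norms, and hence $T\le1+\beta^2$.

For $j\in F_n$ we have $\nm{e_0+\beta e_j}=1+\beta^2/\sqrt n$. The martingale $W=rn^{-1/2}\sum_{j\in F_n}\varepsilon_j(e_0+\beta e_j)$, $r>0$, satisfies $\nm W\ge rn^{-1/2}\sum_j\varepsilon_j+\beta^2r$. Therefore
\[
\log\Lambda(\eta)\ge n\log\cosh\frac r{\sqrt n}+\beta^2r-\frac{1+\eta}2r^2\Big(1+\frac{\beta^2}{\sqrt n}\Big)^2\ \longrightarrow\ \beta^2r-\frac{\eta r^2}2
\]
as $n\to\infty$. The choice $r=\beta^2/\eta$ gives $c_X\ge\beta^2$.
\end{proof}

\section{The integral test in an arbitrary space of martingale type 2}
\label{sec:general}

We prove Theorem \ref{thm:general}. First we note that for some $C$ and all $R>0$
\begin{equation}
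\label{eq:rough}
C^{-1}e^{-2R^2/3}\le q(R)\le Ce^{-R^2/3}.
\end{equation}
For the lower bound, take a one-dimensional walk with fine steps and $[W]=R^8$, and use the central limit theorem. For the upper bound, let $a=1.1^k$ and $\lambda=R/\sqrt a$. A crossing with $a\le1+[W]_n\le1.1a$ implies $\lambda\nm{W_n}-0.55\lambda^2[W]_n\ge R^2/3$. By stopping and Markov's inequality this has probability at most $\Lambda(0.1)e^{-R^2/3}$. Only $O(\log R)$ values of $k$ occur.

By (\ref{eq:rough}), replacing $\psi$ by $\min(\psi,\psi_0)$ does not affect the finiteness of $J(\psi)$. It does not affect whether $E_\psi$ can be weakly forced either, because $E_{\psi_0}$ can be weakly forced by Theorem \ref{thm:banach}(b). If $\psi(t)^2<\log\log t$ for arbitrarily large $t$, then $J(\psi)=I(\psi)=\infty$ by monotonicity of $\psi$, and the theorem follows from (\ref{eq:necessary}). So we may assume that for large $t$
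\[
\log\log t\le\psi(t)^2\le4\log\log t .
\]
Fix $\gamma>0$ and a large $t_1$. Define
\[
t_{i+1}=t_i(\log\log t_i)^\gamma,\qquad\ell_i=\log\frac{t_{i+1}}{t_i},\qquad\bar p_i=\frac1{\ell_i}\int_{t_i}^{t_{i+1}}p(\psi(t))\,\frac{dt}t .
\]
Uniformly for $t\in[t_{i-1},t_{i+2}]$ we have $\log\psi(t)\sim\ell_i/(2\gamma)$. Hence $J(\psi)<\infty$ if and only if $\sum_i\bar p_i<\infty$.

Suppose that $J(\psi)=\infty$, and take $\gamma=5C_*$. Choose $R_i=\psi(t)$ with $t\in[t_{i+1},t_{i+2}]$ and $p(R_i)\ge\bar p_{i+1}$. The triples $(R_i,p(R_i)/2,\lceil R_i\rceil^8)$ are attainable, and $C_*\log\lceil R_i\rceil^8\le\ell_i$ if $t_1$ is large. By Lemma \ref{lem:trials}, almost surely for infinitely many $i$ there is a round with $\nm{s_N}\ge R_i\sqrt{A_N}$ and $A_N\le t_{i+1}$. At such a round $\psi(A_N)\le R_i$. So $E_\psi$ cannot be weakly forced.

Suppose that $J(\psi)<\infty$, and take $\gamma=1/2$. Choose $R_i=\psi(t)$ with $t\in[t_{i-1},t_i]$ and $p(R_i)\le\bar p_{i-1}$. For large $i$ we have $t_{i+1}\le R_i^2t_i$. Apply Lemma \ref{lem:hedge} with $R=R_i$ and $t=t_i/R_i^4$. It gives a prudent account that reaches capital one, and keeps it, if $\nm{s_N}\ge\sqrt{A_N}\,\psi(A_N)$ at some round with $A_N\in[t_i,t_{i+1}]$. The initial capitals are summable, because $\sum_ip(R_i)<\infty$, $t_i$ grows at least geometrically, and $R_i^2\le4\log\log t_i$. Running all these accounts from a large index on, Skeptic weakly forces $E_\psi$. This completes the proof.

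\section{Some discussions}
\label{sec:discussion}

The strategy that replaces the one of \cite{KTT} is explicit in finite dimensions. Take the potential of Lemma \ref{lem:bounds}(a), and let $f(z)$ be the norming functional of $z$. The account with rate $\lambda$ bets the proportion $\lambda\,\E f(\lambda s_{n-1}+Z)$. In other words, it follows the best direction in hindsight, averaged over a random training vector $Z/\lambda$. We do not claim that the sequential optimizing strategy itself achieves our bounds.

In \cite{KTT} Reality moves in a compact set $D\subset\R^d$. After scaling, the ``if'' part of Theorem \ref{thm:test} and (\ref{eq:zero}) apply to every such $D$, and together they imply (\ref{eq:KTT}). The ``only if'' part holds whenever $D$ contains a pair $\pm v\ne0$. For other sets $D$ smaller bounds may be possible.

When $\Lambda(0)=\infty$, the kernel $q$ of Theorem \ref{thm:general} is given by an extremal problem, and we have no closed form for it. Our explicit information in that case is the constant $c_X$ of Theorem \ref{thm:banach}(b).

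\appendix
\section{A hedging lemma}

The function $p(R)$ is defined through dyadic martingales with vanishing steps. The following lemma shows that it also controls arbitrary bounded moves of Reality.

\begin{lemma}
\label{lem:hedge}
Let $T<\infty$. There is a constant $C$ such that, for all large $R$ and all $t\ge1$, Skeptic has a prudent strategy with initial capital at most $Cp(R)+R^{18}t^{-1/2}$ and the following property. If
\[
\nm{s_N}\ge R\sqrt{A_N},\qquad R^4t\le A_N\le R^6t,
\]
then his capital is at least one from round $N$ on.
\end{lemma}

\begin{proof}
For $z\in X$ and $1\le a\le R^7$ put $\varphi(z,a)=(R\nm z/\sqrt a-R^2+2)^+$, and put $\varphi=0$ for $a>R^7$. Define
\[
V_\delta(z,a)=\sup_W\E\varphi(z+W,a+[W]),\qquad V=\lim_{\delta\downarrow0}V_\delta,
\]
where the steps of $W$ have norm at most $\delta$. These functions are convex and $R$-Lipschitz in $z$, and non-increasing in $a$. It is never a loss to stop $W$ just before $a+[W]$ exceeds $R^7$. Hence $\varphi\le V\le V_\delta\le R\nm z+TR^{9/2}$.

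\emph{Step 1: $V(0,1)\le Cp(R)$.} Let $W$ have steps of norm at most $\delta\le1/R$, with $1+[W]\le R^7$. Let $\nu$ be the first $n$ with $\nm{W_n}\ge(R-2/R)\sqrt{1+[W]_n}$. Then $\varphi(W,1+[W])=0$ unless $\nu<\infty$. On $\{\nu<\infty\}$ put $a=1+[W]_\nu$.

Replace the part of $W$ after $\nu$ by a simple random walk in the direction of $W_\nu$, with quadratic variation $a/R^2$ and sufficiently fine steps. By the central limit theorem, the norm increases by at least $5\sqrt a/(2R)$ with probability at least $1/200$. It is then at least $R\sqrt{a+a/R^2}$. The total quadratic variation is at most $R^8$. Therefore $\PP(\nu<\infty)\le200\,p_\delta(R)$.

For the original martingale write $W=W_\nu+\sqrt a\,W'$ and $u=[W']$. We have $\nm{W_\nu}\le R\sqrt a$ and $1-(1+u)^{-1/2}\ge\min(u,1)/4$. Hence
\[
\varphi(W,1+[W])\le2+\xi^+\le2+10e^{\xi/10},\qquad\xi=\frac{R\nm{W'}}{\sqrt{1+u}}-\frac{R^2}4\min(u,1).
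\]
If $u\le1$, then $\xi/10\le\lambda\nm{W'}-\lambda^2u$ with $\lambda=R/10$. If $2^k<u\le2^{k+1}$ with $k\ge0$, then $\xi/10\le\lambda\nm{W'}-\lambda^2u-R^2/200$ with $\lambda=2^{-k/2}R/10$. Only $O(\log R)$ values of $k$ occur. For each $\lambda$, the conditional mean of $e^{\lambda\nm{W'}-\lambda^2u}$ given the first $\nu$ signs is at most $\Lambda(1)$. So the conditional mean of $\varphi$ is bounded by a constant, and $V_\delta(0,1)\le Cp_\delta(R)$. Now let $\delta\downarrow0$.

\emph{Step 2: smoothing in $a$.} For a unit vector $v$ and $h\le\delta$, prefixing a step gives
\[
\tfrac12\big(V_\delta(z+hv,a+h^2)+V_\delta(z-hv,a+h^2)\big)\le V_\delta(z,a).
\]
So $(r,a)\mapsto V_\delta(z+rv,a)$ satisfies $\partial_a+\frac12\partial_r^2\le0$ in the sense of distributions. By dominated convergence so does $V$.

Scale a fixed smooth probability density to obtain a density $\chi$ supported in $(0,R^{-2})$, and put $\bar V(z,a)=\int V(z,a+u)\chi(u)\,du$. This function is smooth in $a$. Its derivative $\partial_a\bar V$ is $O(R^3)$-Lipschitz in $z$, and $|\partial_a^2\bar V|=O(R^{10})$ for $\nm z\le R^5$. For each $a$ its line sections satisfy $0\le\partial_r^2\bar V\le-2\partial_a\bar V$. Hence $\bar V(\cdot,a)$ has a G\^ateaux derivative $g_{z,a}$. For $\nm z\le R^5-1$ and $h=\nm y\le1$, Taylor's formula gives
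\begin{align*}
\bar V(z+y,a)&\le\bar V(z,a)+g_{z,a}(y)-h^2\partial_a\bar V(z,a)+O(R^3h^3),\\
\bar V(z+y,a+h^2)&\le\bar V(z+y,a)+h^2\partial_a\bar V(z,a)+O(R^{10}h^3).
\end{align*}
Adding these, we obtain for large $R$
\begin{equation}
\label{eq:hedge}
\bar V(z+y,a+h^2)\le\bar V(z,a)+g_{z,a}(y)+R^{11}h^3 .
\end{equation}

\emph{Step 3: the strategy.} Put $z_n=s_n/\sqrt t$ and $a_n=1+A_n/t$. Skeptic starts with capital $V(0,1)+R^{18}t^{-1/2}$ and bets $M_n=g_{z_{n-1},a_{n-1}}/\sqrt t$. He stops as soon as
\[
\nm{z_n}\ge(R-R^{-3})\sqrt{a_n}\qquad\text{or}\qquad a_n>R^6+1 .
\]
Until then (\ref{eq:hedge}) applies with $y=x_n/\sqrt t$, and the sum of the cubes $h^3$ is at most $(R^6+1)t^{-1/2}$. Since $\bar V(0,1)\le V(0,1)$, his capital is at least $\bar V(z_n,a_n)\ge0$ up to and including the round at which he stops.

At a round $N$ as in the statement, $R^4\le a_N\le R^6+1$ and $\nm{z_N}\ge R\sqrt{a_N-1}\ge(R-R^{-3})\sqrt{a_N}$. So he stops at some $n\le N$ for the first reason. For $0\le u\le R^{-2}$ we then have
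\[
\varphi(z_n,a_n+u)\ge(R^2-R^{-2})(1-R^{-2}/2)-R^2+2\ge1 .
\]
Hence $\bar V(z_n,a_n)\ge1$.
\end{proof}

\end{document}
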